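# Congruence Families Occur at Few Primes: An Application of the Trace Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many partition functions satisfy an infinite family of congruences modulo powers of a prime $\ell$, but for each function only a few such primes are known. The existing non-existence theorems in arbitrary level concern progressions of modulus $\ell$, so they miss families that begin at a higher power. We treat all powers at once. For a weakly holomorphic modular form of integral weight $k\le 0$ and any level, we prove that the primes carrying a congruence on some progression of $\ell$-power modulus have density zero. In every integral or half-integral weight $k\le0$, we prove that only finitely many primes carry a family with prescribed exponents.

## 1. Introduction

### 1.1. Congruence Families

The $r$-elongated plane partition function of Andrews and Paule [4] is defined by
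$$\sum_{n\ge0}d_r(n)q^n=\frac{(q^2;q^2)_\infty^r}{(q;q)_\infty^{3r+1}}.$$
Smoot [25] and Banerjee and Smoot [5, 6] used the localization method to prove three families for $d_2$. If $8n\equiv1\pmod{\ell^\alpha}$, then $\ell^\beta\mid d_2(n)$, where
$$\beta=2\lfloor\alpha/2\rfloor+1\quad(\ell=3),\qquad \beta=\lfloor\alpha/2\rfloor\quad(\ell=7),\qquad \beta=\lfloor(\alpha+1)/2\rfloor\quad(\ell=11).$$
Likewise $p(n)$ has families at $5,7,11$, and the distinct partition function $q(n)$ has families at $5$ and $7$ [10]. Gordon and Hughes [10] raised the question of the next prime for $q(n)$, and the search reported in [6] found no candidate.

Proofs become much harder as $\ell$ grows, because the genus of the relevant modular curve grows with it. We ask whether these lists are short because of that difficulty, or because families are rare.

### 1.2. Earlier Non-Existence Results

Kiming and Olsson [15] and Ahlgren and Boylan [2] showed that Ramanujan's three congruences are the only ones of the form $p(\ell n+b)\equiv0\pmod\ell$. Sinick [24] and Dewar [9] treated further classes of forms. Choi [7] classified the weights in which such congruences can hold for infinitely many $\ell$, and Wang [26] determined the forms for which this happens in weights $1/2$ and $3/2$. Ahlgren and Kim [3] obtained a density zero statement of this kind for the smallest parts function.

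These theorems do not exclude congruence families. The family for $d_2$ at $7$ asserts nothing when $\alpha=1$, and in fact $d_2(8)\equiv1\pmod 7$. To exclude a family, one has to show that no iterate of the operator $U_\ell$ kills the generating function modulo $\ell$.

For the $j$-function, the higher iterates are controlled by Serre's theorem that $U_\ell$ is bijective on level one forms of weight $\ell-1$ modulo $\ell$ [22, §2]. In higher level $U_\ell$ can have a nilpotent part, and I know of no useful bound for its dimension. Our arguments do not need one.

### 1.3. Main Theorem

Throughout, $F=\sum a(n)q^n$ is a nonconstant weakly holomorphic modular form with integer coefficients, of weight $k\in\frac12\mathbb Z$ with $k\le0$, on $\Gamma=\Gamma_1(N)$. We enlarge $N$ so that $8\mid N$. Such a form has a pole at some cusp.

**Definition.** A prime $\ell$ is a *congruence prime* for $F$ if there are integers $\alpha\ge1$ and $b$ with
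$$a(\ell^\alpha n+b)\equiv0\pmod\ell\quad\text{for all }n\in\mathbb Z.\tag{1.1}$$
The least such $\alpha$ is the *depth* of $\ell$.

Any congruence family modulo powers of $\ell$ gives (1.1), however late it begins and however slowly its exponents grow.

**Theorem 1.1.** *If $k$ is an integer, then the congruence primes for $F$ have natural density zero.*

Put $\kappa=k$ if $k\in\mathbb Z$, and $\kappa=2k-1$ otherwise. Let $\mathcal S=S_{4-\kappa}(\Gamma)$.

**Theorem 1.2.** *Let $k$ be integral or half-integral.*

1. *For each $\alpha$, only finitely many congruence primes have depth at most $\alpha$.*
2. *All but finitely many congruence primes $\ell$ divide $\det(T_\ell\mid\mathcal S)$.*

Applying these theorems to $F=\prod\eta(24\delta\tau)^{r_\delta}$ gives the following.

**Corollary 1.3.** *Let $\sum c(n)q^n=\prod_\delta(q^\delta;q^\delta)_\infty^{r_\delta}$ be a nonconstant finite product with $r_\delta\in\mathbb Z$ and $\sum r_\delta\le0$.*

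1. *If $\sum r_\delta$ is even, then for a set of primes $\ell$ of density one, every progression of $\ell$-power modulus contains an $n$ with $\ell\nmid c(n)$.*
2. *Let $\beta:\mathbb Z_{\ge1}\to\mathbb Z_{\ge0}$ be not identically zero. Only finitely many primes $\ell$ admit a family $c(\ell^\alpha n+b_\alpha)\equiv0\pmod{\ell^{\beta(\alpha)}}$.*

The first part covers $q(n)$, regular partitions, cubic partitions and broken diamonds. The second also covers every $d_r$. Some restriction on the weight is necessary, since the weight $2$ form $q\,dj/dq$ has a family at every prime.

I expect the set of congruence primes to be finite in all these cases, but I have not proved this. I have also not extended Theorem 1.1 to half-integral weight.

Section 2 reduces (1.1) to the case $b=0$. Section 3 turns the congruence into the nilpotence of a fixed Hecke correspondence in weight $k+\ell-1$. In Section 4 the trace formula converts this nilpotence into infinitely many independent conditions on the symbols $\left(\frac D\ell\right)$. Section 5 supplies the non-vanishing statement on which those conditions depend.

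## 2. Basic Theory

### 2.1. Preliminaries

We always take $\ell$ to be large in terms of $F$ and of the auxiliary data fixed along the way. This lower bound does not depend on $\alpha$ or $b$, except in the proof of Theorem 1.2(1). Fix a place $\lambda$ of $\overline{\mathbb Q}$ above $\ell$. Write
$$h=\tfrac{\ell-1}2,\qquad U=U_\ell,\qquad\theta=q\tfrac d{dq},\qquad\Theta=\sum_{n\in\mathbb Z}q^{n^2},\qquad e(x)=e^{2\pi ix}.$$
For a form $f$ of weight $w$ and $g=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2^+(\mathbb Q)$, put
$$(f\|g)(\tau)=(c\tau+d)^{-w}f(g\tau).$$

For $w\in\frac12\mathbb Z$, let $R_w$ be the space of reductions modulo $\lambda$ of weakly holomorphic forms of weight $w$ on $\Gamma$ with $\lambda$-integral coefficients. Since $E_{\ell-1}\equiv1$, we have $R_w\subseteq R_{w+\ell-1}$.

By the $q$-expansion principle, each $f\in R_w$ has a well-defined expansion $f_\gamma=f\|\gamma$ in powers of $q^{1/N}$ for every $\gamma\in\mathrm{SL}_2(\mathbb Z)$. We call $f$ *holomorphic* or *cuspidal* if all these expansions are. The *filtration* $\mathrm w(f)$ of a nonzero $f\in R_w$ is the least $w'\in w+\mathbb Z$ with $f\in R_{w'}$.

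**Theorem 2.1** ([11], [13], [22]). *Let $0\ne f\in R_w$.*

1. *We have $\mathrm w(f)\equiv w\pmod{\ell-1}$ and $\mathrm w(f^\ell)=\ell\,\mathrm w(f)$.*
2. *We have $\theta f\in R_{w+\ell+1}$ and $(\theta f)_\gamma=\theta(f_\gamma)$. If $\mathrm w(f)\not\equiv0\pmod\ell$, then $\mathrm w(\theta f)=\mathrm w(f)+\ell+1$.*
3. *If $f_\gamma=O(q^{-m})$ for all $\gamma$, then $w\ge-12m$. A holomorphic element of $R_0$ is constant.*

These facts are usually stated for holomorphic forms of integral weight. The general case follows on multiplying by a suitable $(\Theta^i\Delta^j)^\ell$, which is invertible and commutes with $\theta$.

Cuspidal elements of $R_w$ lift to cusp forms when $w\ge2$ is an integer. The same holds for all sufficiently large half-integers $w$. Indeed, division by $\Theta^{2w}$ identifies them with the sections of a cuspidal divisor on $\mathrm X_1(N)$ whose degree exceeds the canonical degree, and such sections lift.

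The next lemma is a form of the theta cycle calculation of Tate and Jochnowitz [12].

**Lemma 2.2.** *Let $f\in R_w$ and $1\le j\le\ell-1$, with $w+j\equiv1\pmod\ell$. Then $\theta^jf\in R_{w+2j}$. If also $Uf=0$, then $\theta^jf\in R_{w+2j-\ell+1}$.*

*Proof.* By [27, §5.2], the expression
$$\sum_{i=0}^j\binom ji(w+i)(w+i+1)\cdots(w+j-1)\Big(-\frac{E_2}{12}\Big)^{j-i}\theta^if$$
is modular of weight $w+2j$. Each term with $i<j$ contains the factor $w+j-1\equiv0$. This proves the first claim.

If $Uf=0$, then $\theta^{\ell-1}f=f$. Suppose that $\mathrm w(\theta^jf)=w+2j$, which is $j+1$ modulo $\ell$. Then each of the next $\ell-1-j$ applications of $\theta$ raises the filtration. Hence $\mathrm w(f)\ge w+2j$, a contradiction. ∎

### 2.2. Proof Setup

When $k=0$ we replace $F$ by $F-a(0)$, which preserves (1.1). Define
$$L_a=U^aF\bmod\ell\qquad(a\ge0).$$

**Lemma 2.3.** *We have $\mathrm w(L_0)=k$. For $a\ge1$ the form $L_a$ is holomorphic. If it is nonzero, then*
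$$\mathrm w(L_a)=\begin{cases}k+h&\text{if }k\notin\mathbb Z\text{ and }a\text{ is odd},\\ k+\ell-1&\text{otherwise.}\end{cases}$$
*If some $L_a$ vanishes, then $L_1$ is cuspidal.*

*Proof.* The first claim follows from Theorem 2.1(3).

On holomorphic forms of integral weight at least $2$ we have $U\equiv T_\ell$. After multiplying by $(\Theta^i\Delta^j)^\ell$, we see that $U$ sends each element of $R_w$ into some $R_{w'}$ with $w'\equiv\ell w\pmod{\ell-1}$. Moreover,
$$L_{a+1}^\ell=L_a-\theta^{\ell-1}L_a.\tag{2.1}$$
Thus $(L_{a+1})_\gamma^\ell$ consists of those terms $q^{n/N}$ of $(L_a)_\gamma$ for which $\ell\mid n$. As $\ell$ is large, $L_a$ is holomorphic for $a\ge1$. A nonzero constant term at any cusp persists for all $a$, which proves the last claim.

By (2.1) and induction, $\mathrm w(L_a)\le\ell+1$. For $a\ge1$ the filtration is also positive, by Theorem 2.1(3) and our normalization. It is congruent to $\ell^ak$ modulo $\ell-1$, and these conditions determine it. ∎

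The following reduction combines the square class argument of Radu [20] (see also [21]) with the filtration argument of Kiming and Olsson [15].

**Lemma 2.4.** *If (1.1) holds, then $L_\alpha=0$.*

*Proof.* This is immediate if $\ell^\alpha\mid b$. Otherwise write $b=\ell^ac$ with $a<\alpha$ and $\ell\nmid c$. We show that $L_a=0$.

Choose $i,j$ so that $f=F\cdot(\Theta^i\Delta^j)^{\ell^\alpha}$ is holomorphic of integral weight. Modulo $\ell$, the forms $f$ and $F$ vanish on the same classes modulo $\ell^\alpha$. The part of $f$ supported on the class $b$ is
$$f^{[b]}=\ell^{-\alpha}\sum_{v\bmod\ell^\alpha}e(-bv/\ell^\alpha)f(\tau+v/\ell^\alpha).$$
Let $\gamma\in\Gamma\cap\Gamma_0(N\ell^{2\alpha})$ have lower right entry $u$. Then
$$\begin{pmatrix}1&v/\ell^\alpha\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-u^2v/\ell^\alpha\\0&1\end{pmatrix}\in\Gamma,$$
so $f^{[b]}\|\gamma=f^{[bu^{-2}]}$.

For forms of level $N\ell^{2\alpha}$, the action of $\Gamma_0(\ell^{2\alpha})$ preserves vanishing modulo $\lambda$ ([8, VII, Corollary 3.12]; see also [1, §2]). Hence (1.1) holds with $b$ replaced by $bu^2$, for every $u$ prime to $\ell$. The coefficients of $L_a$ therefore vanish whenever $\left(\frac n\ell\right)=\left(\frac c\ell\right)$, and so
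$$\theta^{h+1}L_a=\pm\theta L_a.\tag{2.2}$$

Suppose $L_a\ne0$. Put $w=\mathrm w(L_a)$, and now let $j\in[1,\ell]$ satisfy $w+j\equiv1\pmod\ell$.

If $k\notin\mathbb Z$ and $a$ is even, then $j$ is $\frac\ell2+1-k$ or $\frac\ell2+2-k$, so $j\ge h+2$. Thus $\mathrm w(\theta^iL_a)=w+i(\ell+1)$ for $i\le h+1$. This contradicts (2.2).

In the other cases $j$ is $1-k$, $\frac32-k$ or $2-k$. We have $\theta L_a\ne0$: for $a=0$ because $F$ is nonconstant, and for $a\ge1$ because $w\not\equiv0\pmod\ell$. So $g=\theta^jL_a\ne0$. By Lemma 2.2 and Theorem 2.1(3), $\mathrm w(g)$ is $w+2j$ or $w+2j-\ell+1$. These are $j+1$ and $j+2$ modulo $\ell$, so the next $h$ applications of $\theta$ all raise the filtration. But (2.2) gives $\theta^hg=\pm g$, a contradiction. ∎

## 3. Algebra Structure

### 3.1. A Fixed Hecke Polynomial

Fix a prime $Q\equiv1\pmod N$. Let $T$ denote $T_Q$ in integral weight and $T_{Q^2}$ in half-integral weight. In weight $w$, these replace the coefficient $c(n)$ by
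$$c(Qn)+Q^{w-1}c(n/Q),\qquad c(Q^2n)+\Big(\frac nQ\Big)Q^{w-3/2}c(n)+Q^{2w-2}c(n/Q^2),$$
respectively. Define
$$P(X)=\det\big(Q^{2-\kappa}X-T_Q\mid\mathcal S\big)\in\mathbb Z[X].$$
This polynomial does not depend on $\ell$, and $P(T)^\alpha F$ has integer coefficients for every $\alpha$.

The next lemma rests on the classical relation between non-ordinary forms of weights $w$ and $\ell+3-w$ [12].

**Lemma 3.1.** *Let $\phi\in R_{\kappa+\ell-1}$ be holomorphic, with $U^a\phi=0$. Then $P(T)^a\phi=0$. If $\ell\nmid\det(T_\ell\mid\mathcal S)$, then $\phi=0$.*

*Proof.* Since $T$ commutes with $U$, it is enough to treat $a=1$. By Lemma 2.2, $\theta^{2-\kappa}\phi$ is a cuspidal element of $R_{4-\kappa}$, so it lies in the reduction of $\mathcal S$. The map $\theta^{2-\kappa}$ is injective on $\ker U$, and it carries $Q^{2-\kappa}T$ to the operator $T_Q$ of weight $4-\kappa$. The Cayley–Hamilton theorem gives $P(T)\phi=0$. Finally, $\theta^{2-\kappa}\phi$ is killed by $U\equiv T_\ell$, which gives the second claim. ∎

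**Theorem 3.2.** *If $L_\alpha=0$, then $U\big(P(T)^\alpha F\big)\equiv0\pmod\ell$. If in addition $\ell\nmid\det(T_\ell\mid\mathcal S)$, then $L_1=0$.*

*Proof.* For integral $k$, apply Lemma 3.1 to $L_1$.

Let $k$ be half-integral. By Lemma 2.3, $L_1$ lifts to a cusp form $G$ of weight $k+h$. Decompose $G=\sum_\psi G_\psi$ according to the characters modulo $N$. Since $\ell\nmid\varphi(N)$, this decomposition respects integrality and congruences. We have $T_{\ell^2}\equiv U^2$, so $T_{\ell^2}^\alpha G_\psi\equiv0$ for each $\psi$.

Write $G_\psi=\sum c(n)q^n$. For squarefree $t\ge1$, the Shimura lift is
$$\mathrm{Sh}_tG_\psi=\sum_{n\ge1}\sum_{d\mid n}\psi(d)\Big(\frac{(-1)^{k+h-1/2}\,t}{d}\Big)d^{\,k+h-3/2}\,c(tn^2/d^2)\,q^n.$$
It lies in $S_{\kappa+\ell-1}(\Gamma)$, and the lift carries $T_{r^2}$ to $T_r$ for primes $r\nmid N$ [19, 23]. By Möbius inversion, a form vanishes modulo $\lambda$ exactly when all its lifts do.

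Apply Lemma 3.1 to every $\mathrm{Sh}_tG_\psi$. We obtain $P(T)^\alpha G\equiv0$, and $G\equiv0$ if $\ell\nmid\det(T_\ell\mid\mathcal S)$.

Finally, $\left(\frac\ell Q\right)=\left(\frac Q\ell\right)\equiv Q^h\pmod\ell$. Hence $U$ carries $T$ in weight $k$ to $T$ in weight $k+h$, modulo $\ell$. ∎

The following pole argument also appears in [26, §2.1].

**Lemma 3.3.** *For every $\alpha\ge0$, the form $P(T)^\alpha F$ has a pole.*

*Proof.* Let $f$ have largest pole order $m>0$, measured in powers of $q$, and let this be attained by $f\|\gamma$. The operator $T$ is a combination, with nonzero coefficients, of the primitive upper triangular matrices $A$ in Hermite form of determinant $Q^\epsilon$. Here $\epsilon$ is $1$ or $2$.

Write $A\gamma=\gamma_AA'$, where $\gamma_A\in\mathrm{SL}_2(\mathbb Z)$ and $A\mapsto A'$ permutes these matrices. For the unique $A$ with $A'=\mathrm{diag}(Q^\epsilon,1)$ we have $\gamma_A\in\Gamma\gamma$, because $Q\equiv1\pmod N$. This term has a pole of order $Q^\epsilon m$, and the other terms have poles of order at most $m$. No cusp can give an order larger than $Q^\epsilon m$.

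So $T$ multiplies the largest pole order by $Q^\epsilon$. The top power of $T$ in $P(T)^\alpha F$ therefore cannot cancel. ∎

### 3.2. A Correspondence Built From the Poles

From here on $k$ is an integer, except in the proof of Theorem 1.2. Put $K=k+\ell-1$, and let $\mathcal V$ be the reduction of $S_K(\Gamma)$ modulo $\lambda$.

For $n\equiv1\pmod N$, the operator $T_n$ extends to forms on $\Gamma(N)$, where it commutes with $\mathrm{SL}_2(\mathbb Z)$. If $\phi_\gamma=\sum b_\gamma(m)q^{m/N}$ and $\gcd(m,n)=1$, then the coefficient of $q^{m/N}$ in $(T_n\phi)_\gamma$ is $b_\gamma(mn)$. Also, $T_Q$ acts on every $\phi_\gamma$ by the formula of Section 3.1.

For $f\in R_k$ and $\phi\in\mathcal V$, define
$$\{f,\phi\}=\sum_{\gamma\in\Gamma\backslash\mathrm{SL}_2(\mathbb Z)}\big(\text{constant term of }\phi_\gamma\cdot\theta^{1-k}f_\gamma\big).$$

**Lemma 3.4.** *We have $\{Tf,\phi\}=\{f,T\phi\}$. If $Uf=0$, then $\{f,\phi\}=0$.*

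*Proof.* Let $f_\gamma=\sum a_\gamma(m)q^{m/N}$. The term for $\gamma$ is $\sum_m(-m/N)^{1-k}a_\gamma(-m)b_\gamma(m)$. Substituting the formula for $T_Q$ and using $Q^{K-1}\equiv Q^{k-1}$ gives the first claim.

If $Uf=0$, then $\theta^{1-k}f\in R_{3-k-\ell}$ by Lemma 2.2, so $\phi\cdot\theta^{1-k}f\in R_2$. Thus $\{f,\phi\}$ is the reduction of the constant term of a weakly holomorphic form of weight $2$ and level one. This constant term is zero by the residue theorem. ∎

For $m\ge1$, let $c(\gamma,m)$ be the coefficient of $q^{-m/N}$ in $\theta^{1-k}(F\|\gamma)$. These numbers are algebraic, and they are not all zero. Let $M$ be a common multiple of $N$ and of all $m$ for which some $c(\gamma,m)\ne0$. For a cusp form $\phi$, set
$$Z\phi=\sum_{n\equiv1\ (M)}\Big(\sum_{\gamma,m}c(\gamma,m)b_\gamma(mn)\Big)q^n.$$
On $\mathcal V$ this reads
$$Z\phi=\sum_{n\equiv1\ (M)}\{F,T_n\phi\}\,q^n.\tag{3.1}$$
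Summing over roots of unity gives a second expression:
$$Z\phi=\sum_{\gamma,m}\ \sum_{v=0}^{mM-1}\frac{c(\gamma,m)e(-v/M)}{mM}\ \phi\|g_{\gamma,m,v},\qquad g_{\gamma,m,v}=\gamma\begin{pmatrix}N/m&Nv/(mM)\\0&1\end{pmatrix}.\tag{3.2}$$

Terms of (3.2) in the same coset do not cancel. Suppose that $\Gamma g_{\gamma,m,v}=s\,\Gamma g_{\gamma',m',v'}$ with $s\in\mathbb Q_{>0}$. An upper triangular element of $\mathrm{SL}_2(\mathbb Z)$ with positive diagonal is unipotent. Hence $s=1$, $m=m'$, and
$$\Gamma\gamma=\Gamma\gamma'\begin{pmatrix}1&j\\0&1\end{pmatrix},\qquad j=\frac{N(v'-v)}{mM}.$$
Then $c(\gamma,m)=e(-mj/N)\,c(\gamma',m)$, so the two coefficients in (3.2) are equal.

Choose a matrix $g_0=g_{\gamma,m,v}$ with $c(\gamma,m)\ne0$. Let $M_1$ be a sufficiently large power of $M$, and define
$$\mathcal R\phi=\sum_{\delta\in\Gamma(M_1)\backslash\Gamma}(Z\phi)\|g_0^{-1}\delta.$$
This is a combination of operators $\|g$ with $g\in\mathrm{GL}_2^+(\mathbb Z[1/M])$. Write each such $g$ as $sg'$, where $s\in\mathbb Q_{>0}$ and $\det g'$ is a squarefree integer, and replace $\phi\|g$ by $s^{-k}\phi\|g'$. Since $s^{-K}\equiv s^{-k}$, this does not change $\mathcal R$ on $\mathcal V$. We arrive at
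$$\mathcal R\phi=\sum_{g\in\Gamma\backslash\mathrm{GL}_2^+(\mathbb Z[1/M])}r(g)\,\phi\|g.$$
The function $r$ has the following properties.

- It takes algebraic values and does not depend on $\ell$ or $Q$.
- It is bi-invariant under $\Gamma$ and supported on finitely many cosets, whose determinants are squarefree divisors of $M$.
- It satisfies $r(-g)=(-1)^kr(g)$.
- It satisfies $r(1)\ne0$, by the absence of cancellation in (3.2).

We now keep $r$ fixed. We may still replace $M_1$ by a higher power of $M$, and we arrange that $M_1g$ is integral whenever $r(g)\ne0$.

**Theorem 3.5.** *Let $M_1$ be sufficiently large, and let $Q\equiv1\pmod{M_1}$. If $\ell$ is a large congruence prime, then for all $n\ge1$,*
$$\operatorname{tr}\big(\mathcal R\,T_n\,P(T_Q)\mid\mathcal V\big)=0.$$

*Proof.* By Lemma 2.4, $L_\alpha=0$ for some $\alpha$. Theorem 3.2 and Lemma 3.4 give
$$\{F,P(T_Q)^\alpha\phi\}=\{P(T_Q)^\alpha F,\phi\}=0\qquad(\phi\in\mathcal V).$$
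By (3.1), $Z\,P(T_Q)^\alpha=0$ on $\mathcal V$. In level prime to $\ell$, the matrices in $\mathrm{GL}_2^+(\mathbb Z[1/M])$ preserve congruences, by the $q$-expansion principle. Hence $\mathcal R\,P(T_Q)^\alpha=0$.

Each $g$ in the support of $r$ is an element of $\mathrm{SL}_2(\mathbb Z)$ times an upper triangular matrix. The operator $T_Q$ commutes with the first factor. The second factor acts, up to a scalar, by $\tau\mapsto x\tau+y$ with $x\in\mathbb Z[1/M]^\times$ and $y\in\mathbb Z[1/M]$. This commutes with the coefficient formula for $T_Q$ once $(Q-1)y/N\in\mathbb Z$. So $\mathcal R$ commutes with $T_Q$ when $M_1$ is large.

It follows that $\mathcal RT_n$ commutes with $P(T_Q)$, and
$$\big(\mathcal RT_nP(T_Q)\big)^\alpha=(\mathcal RT_n)^\alpha P(T_Q)^\alpha=0.$$
A nilpotent operator has trace zero. ∎

The depth $\alpha$ does not appear in the conclusion, which is why we pass to traces. The construction fails in half-integral weight. There the Hecke operators reach only the indices $mn^2$, and the analogue of (3.1) is no longer given by a finite sum such as (3.2).

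## 4. Main Theorem

We first prove Theorem 1.2, using the following result.

**Theorem 4.1** (Choi [7]). *Let $f$ be a nonzero weakly holomorphic form on $\Gamma_1(N)$ with integer coefficients, of half-integral weight other than $1/2$ and $3/2$. Then $U_\ell f\equiv0\pmod\ell$ for only finitely many primes $\ell$.*

*Proof of Theorem 1.2.* Fix $\alpha\ge0$ and put $f=P(T)^\alpha F$. This form does not depend on $\ell$, and it is nonconstant by Lemma 3.3.

We claim that $Uf\equiv0$ for only finitely many $\ell$. In half-integral weight this is Theorem 4.1. In integral weight, $Uf\equiv0$ implies $\theta^{1-k}f\in R_{3-k-\ell}$ by Lemma 2.2. For large $\ell$, Theorem 2.1(3) then forces $\theta^{1-k}f\equiv0$. Thus $\ell$ divides a fixed nonzero integer, and the claim follows.

By Lemma 2.4 and Theorem 3.2, every large congruence prime of depth at most $\alpha$ satisfies $Uf\equiv0$. This proves (1). Every large congruence prime not dividing $\det(T_\ell\mid\mathcal S)$ satisfies $UF\equiv0$. The claim with $\alpha=0$ proves (2). ∎

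We return to integral weight. The use of the trace formula modulo $\ell$ to study Hecke eigenvalues goes back to Koike [16] and Jochnowitz [12].

Let $f:\mathrm{GL}_2^+(\mathbb Q)\to\overline{\mathbb Q}$ be bi-invariant under $\Gamma$ and supported on finitely many double cosets. Put
$$[f]\phi=\sum_{g\in\Gamma\backslash\mathrm{GL}_2^+(\mathbb Q)}f(g)\,\phi\|g.$$
For an elliptic element $g=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ with fixed point $z\in\mathbb H$, put $\eta_g=cz+d$. This is an eigenvalue of $g$. Note that $\Gamma$ is torsion-free.

**Theorem 4.2** (Eichler–Selberg; see [18, §6.4]). *There are finitely many $\rho\in\mathbb Q^\times$, and constants $u_\rho,u'_\rho$, such that for every integer $K\ge3$,*
$$\operatorname{tr}\big([f]\mid S_K(\Gamma)\big)=\sum_\rho(u_\rho+u'_\rho K)\rho^K+\sum_{\{g\}}f(g)\frac{\eta_g^{1-K}}{\eta_g-\bar\eta_g}.$$
*The last sum is finite and runs over the $\Gamma$-conjugacy classes of elliptic elements.*

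The first sum collects the scalar, parabolic and split hyperbolic terms. Its constants are algebraic, because the other terms of the formula are algebraic for every $K$.

Take $K=k+\ell-1$, with $\ell$ large in terms of $f$. Then $\rho^K\equiv\rho^k$ and $K\equiv k-1$. Also $\eta_g^\ell$ is congruent to $\eta_g$ or $\bar\eta_g$, according as $\ell$ is split or inert in $\mathbb Q(\eta_g)$. The inert value of the last fraction exceeds the split value by
$$\frac{\eta_g^{2-k}\,(\bar\eta_g^{-1}-\eta_g^{-1})}{\eta_g-\bar\eta_g}=\frac{\eta_g^{2-k}}{\det g}.$$
Consequently
$$\operatorname{tr}([f]\mid\mathcal V)\equiv C(f)+\sum_{\left(\frac D\ell\right)=-1}C_D(f)\pmod\lambda.\tag{4.1}$$
Here $C(f)$ is an algebraic number independent of $\ell$, the sum runs over negative fundamental discriminants $D$, and
$$C_D(f)=\sum_{\{g\}:\ \mathbb Q(\eta_g)=\mathbb Q(\sqrt D)}f(g)\,\frac{\eta_g^{2-k}}{\det g}.$$

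For $n\equiv1\pmod M$, let $\Sigma_n$ be the set of integer matrices of determinant $n$ that are congruent to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $N$. Then
$$\mathcal RT_n=n^{K-1}[f_n],\qquad f_n=\sum_{\Gamma g}r(g)\,\mathbf 1_{\Sigma_ng}.$$
For $t^2<4n$, let $I^\pm(t,n)$ be the sum of $f_n(g)$ over the $\Gamma$-conjugacy classes with trace $t$, determinant $n$ and $\pm\operatorname{Im}\eta_g>0$. We prove the next lemma in Section 5.

**Lemma 4.3.** *After enlarging $M_1$, there are integers $t_0$ and $n_0\equiv1\pmod M$ with the following property. Suppose that $(t,n)\equiv(t_0,n_0)\pmod{M_1}$, that $t^2<4n$, and that $\mathbb Q(\sqrt{t^2-4n})$ is ramified at some prime not dividing $M$. Then*
$$I^+(t,n)=I^-(t,n)\ne0.$$

Now fix $M_1$ as in Theorem 3.5 and Lemma 4.3, and then fix $Q\equiv1\pmod{M_1}$.

**Theorem 4.4.** *For infinitely many primes $p$ there are algebraic numbers $C$ and $C_D$, only finitely many of them nonzero, such that:*

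1. *exactly one $D$ with $C_D\ne0$ is divisible by $p$;*
2. *all but finitely many congruence primes $\ell$ satisfy*
$$C+\sum_{\left(\frac D\ell\right)=-1}C_D=0.\tag{4.2}$$

*Proof.* Let $d=\deg P$. By the Hecke recurrence, $P(T_Q)=\sum_{i=0}^dc_iT_{Q^i}$ on $\mathcal V$. The $c_i\in\mathbb Z[1/Q]$ do not depend on $\ell$, and $c_d\ne0$.

Fix $t\equiv t_0\pmod{M_1}$ with $Q\nmid t$. Let $n$ run over the positive integers with $n\equiv n_0\pmod{M_1}$ and $n\equiv1\pmod Q$. For each such $n$, put
$$f=\sum_{i=0}^dc_iQ^{i(k-1)}f_{Q^in}.$$
Theorem 3.5 gives $\operatorname{tr}([f]\mid\mathcal V)=0$ for every large congruence prime. The right side of (4.1) takes only finitely many algebraic values as $\ell$ varies. Hence (4.2) holds, with $C=C(f)$ and $C_D=C_D(f)$, for all but finitely many congruence primes. It remains to choose $n$ so that (1) holds.

The numbers $4Q^dn-t^2$ form an arithmetic progression. Let $D_0$ be their greatest common divisor. By the prime number theorem for progressions, there are $\gg X/\log X$ primes $p\le X$ for which
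$$4Q^dn-t^2=D_0p$$
for one of our $n$. Take such a $p$, and suppose it is large.

Let $g$ be an elliptic element in the support of $f$ for which $p$ ramifies in $\mathbb Q(\eta_g)$. Its determinant is $Q^in\delta$, where $i\le d$ and $\delta$ is a squarefree divisor of $M$. Its trace $t'$ lies in $M_1^{-1}\mathbb Z$. We have $t'^2\equiv4Q^in\delta$ and $t^2\equiv4Q^dn$ modulo $p$. Therefore
$$M_1^2\big(Q^{d-i}t'^2-\delta t^2\big)=jp$$
for some integer $j$. Since $t'^2<4\det g\ll p$, this integer is bounded independently of $p$.

Only $O(\sqrt X)$ primes $p\le X$ satisfy such an equation with $j\ne0$, and we discard them. For the remaining primes, $Q^{d-i}t'^2=\delta t^2$. Since $Q\nmid M_1t$ and $\delta$ is squarefree, this forces $i=d$, $\delta=1$ and $t'=\pm t$.

So only one discriminant $D$ divisible by $p$ can contribute, namely that of $\mathbb Q(\sqrt{-D_0p})$. Let $\eta$ be a root of $x^2-tx+Q^dn$. The traces $t$ and $-t$ contribute equally, because $f(-g)=(-1)^kf(g)$. Lemma 4.3 gives
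$$C_D=\frac{2c_dQ^{d(k-1)}}{Q^dn}\;I^+(t,Q^dn)\,\big(\eta^{2-k}+\bar\eta^{2-k}\big).$$
The last factor is a polynomial in $n$ with constant term $t^{2-k}\ne0$, so it is nonzero for large $n$. Hence $C_D\ne0$. ∎

*Proof of Theorem 1.1.* Let $s\ge1$. Choose odd primes $p_1,\dots,p_s$ from Theorem 4.4, each larger than all the $|D|$ that occur in the earlier relations. The resulting $s$ relations (4.2) depend only on $\ell$ modulo $Wp_1\cdots p_s$, for some $W$ prime to $p_1\cdots p_s$.

Fix a reduced class modulo $W$, and then choose reduced classes modulo $p_1,\dots,p_s$ in that order. The $i$th relation does not involve $p_{i+1},\dots,p_s$. Changing the quadratic character of $\ell$ modulo $p_i$ changes its left side by $\pm C_D\ne0$. So at most half of the classes modulo $p_i$ satisfy it.

All but finitely many congruence primes therefore lie in a proportion at most $2^{-s}$ of the reduced classes modulo $Wp_1\cdots p_s$. Their upper density is at most $2^{-s}$, and $s$ is arbitrary. ∎

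## 5. The Elliptic Sums

It remains to prove Lemma 4.3. We express $I^\pm(t,n)$ as an orbital integral and apply Harish-Chandra's density theorem (see [14, Theorem 0]).

**Theorem 5.1.** *Let $\Phi$ be a locally constant, compactly supported function on $\mathrm{GL}_2(\mathbb Q_r)$. If all regular semisimple orbital integrals of $\Phi$ vanish, then every conjugation-invariant distribution vanishes on $\Phi$. In particular, $\Phi(1)=0$.*

Applying the theorem to one factor at a time gives the last conclusion for finite products of such groups as well.

*Proof of Lemma 4.3.* Put $G_M=\prod_{r\mid M}\mathrm{GL}_2(\mathbb Q_r)$. Let $\mathcal K\subset\prod_{r\mid M}\mathrm{GL}_2(\mathbb Z_r)$ consist of the matrices congruent to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $N$. Define
$$\Phi=\sum_{\Gamma g,\ \det g=1}r(g)\,\mathbf 1_{\mathcal Kg}.$$
Since $\mathcal K\cap\mathrm{SL}_2(\mathbb Z[1/M])=\Gamma$, we have $\Phi(1)=r(1)\ne0$.

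Extend $\Phi$ to a function $\Psi$ on $\mathrm{GL}_2(\mathbb A_f)$ by taking the indicator function of the integral matrices at each prime not dividing $M$. Then $f_n(g)=\Psi(g)$ for every rational $g$ of determinant $n\equiv1\pmod M$.

*The local integral.* Multiply $\Phi$ by the indicator function of the condition $(\operatorname{tr},\det)\equiv(2,1)\pmod M$, and apply Theorem 5.1. We obtain a regular semisimple element of $G_M$ that satisfies this condition and at which the orbital integral of $\Phi$ is nonzero.

Regular semisimple classes are parametrized by trace and determinant, and orbital integrals are locally constant on them [17]. Hence there are $t_0$, $n_0$ and a power $M_1$ of $M$ such that the orbital integral of $\Phi$ is nonzero whenever $(t,n)\equiv(t_0,n_0)\pmod{M_1}$.

Let $\mathcal K_1\subset\mathrm{GL}_2(\widehat{\mathbb Z})$ be the principal congruence subgroup of level $M_1$. Enlarging $M_1$, we may assume that $\Psi$ is invariant under conjugation by $\mathcal K_1$.

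*The global sum.* Let $(t,n)$ be as in the lemma. Choose a rational matrix $g$ with trace $t$, determinant $n$ and $\pm\operatorname{Im}\eta_g>0$, and put $E=\mathbb Q(g)$. The matrices with these three properties are exactly the $\mathrm{GL}_2^+(\mathbb Q)$-conjugates of $g$. Their centralizers in $\Gamma$ are trivial, so
$$[\Gamma:\Gamma(M_1)]\,I^\pm(t,n)=\sum_{x\in E^\times\backslash\mathrm{GL}_2^+(\mathbb Q)/\Gamma(M_1)}\Psi(x^{-1}gx).\tag{5.1}$$
By strong approximation, $\mathrm{GL}_2^+(\mathbb Q)/\Gamma(M_1)$ is the fibre over $1$ of
$$\det:\ \mathrm{GL}_2(\mathbb A_f)/\mathcal K_1\longrightarrow\mathbb A_f^\times/(\mathbb Q_{>0}\det\mathcal K_1)=(\mathbb Z/M_1\mathbb Z)^\times.$$

The group $\mathbb A_{E,f}^\times$ acts on the left and preserves the summand. Since $E$ is ramified at a prime not dividing $M$, it is not contained in $\mathbb Q(e(1/M_1))$. By class field theory, the norm therefore maps $\mathbb A_{E,f}^\times$ onto $(\mathbb Z/M_1\mathbb Z)^\times$. All fibres contribute equally, and (5.1) equals
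$$\frac1{\varphi(M_1)}\sum_{x\in E^\times\backslash\mathrm{GL}_2(\mathbb A_f)/\mathcal K_1}\Psi(x^{-1}gx).$$
This expression depends only on the $\mathrm{GL}_2(\mathbb Q)$-conjugacy class of $g$. Hence $I^+(t,n)=I^-(t,n)$.

The group $E^\times$ acts freely on $\mathrm{GL}_2(\mathbb A_f)/\mathcal K_1$, and it is cocompact in $\mathbb A_{E,f}^\times$. So the expression is a positive multiple of
$$\int_{\mathbb A_{E,f}^\times\backslash\mathrm{GL}_2(\mathbb A_f)}\Psi(x^{-1}gx)\,dx.$$
This integral is the product of a factor at $M$ and a factor away from $M$. The first is nonzero by our choice of $(t_0,n_0)$. The second is positive, because its integrand is nonnegative and $g$ is conjugate to an integral matrix. Therefore $I^\pm(t,n)\ne0$. ∎

## References

1. S. Ahlgren, O. Beckwith, M. Raum, *Scarcity of congruences for the partition function*, arXiv:2006.07645.
2. S. Ahlgren, M. Boylan, *Arithmetic properties of the partition function*, Invent. Math. 153 (2003).
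3. S. Ahlgren, B. Kim, *Congruences for a mock modular form on* $\mathrm{SL}_2(\mathbb Z)$ *and the smallest parts function*, J. Number Theory 189 (2018).
4. G. E. Andrews, P. Paule, *MacMahon's partition analysis XIII*, J. Number Theory 234 (2022).
5. K. Banerjee, N. A. Smoot, *2-elongated plane partitions and powers of 7: the localization method applied to a genus 1 congruence family* (2023).
6. K. Banerjee, N. A. Smoot, *On a problem of Gordon and Hughes*, arXiv:2611.09681.
7. D. Choi, *Congruences involving arithmetic progressions for weakly holomorphic modular forms*, Adv. Math. 294 (2016).
8. P. Deligne, M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349 (1973).
9. M. Dewar, *Non-existence of Ramanujan congruences in modular forms of level four*, arXiv:0910.0065.
10. B. Gordon, K. Hughes, *Ramanujan congruences for* $q(n)$, Lecture Notes in Math. 899 (1981).
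11. B. H. Gross, *A tameness criterion for Galois representations associated to modular forms (mod p)*, Duke Math. J. 61 (1990).
12. N. Jochnowitz, *A study of the local components of the Hecke algebra mod l*, and *Congruences between systems of eigenvalues of modular forms*, Trans. Amer. Math. Soc. 270 (1982).
13. N. M. Katz, *A result on modular forms in characteristic p*, Lecture Notes in Math. 601 (1977).
14. D. Kazhdan, *Cuspidal geometry of p-adic groups*, J. Analyse Math. 47 (1986).
15. I. Kiming, J. B. Olsson, *Congruences like Ramanujan's for powers of the partition function*, Arch. Math. 59 (1992).
16. M. Koike, *On some p-adic properties of the Eichler–Selberg trace formula*, Nagoya Math. J. 56 (1975).
17. R. E. Kottwitz, *Harmonic analysis on reductive p-adic groups and Lie algebras*, Clay Math. Proc. 4 (2005).
18. T. Miyake, *Modular Forms*, Springer, 1989.
19. S. Niwa, *Modular forms of half integral weight and the integral of certain theta-functions*, Nagoya Math. J. 56 (1975).
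20. C.-S. Radu, *A proof of Subbarao's conjecture*, J. Reine Angew. Math. 672 (2012).
21. M. Raum, *Relations among Ramanujan-type congruences II*, arXiv:2105.13170.
22. J.-P. Serre, *Formes modulaires et fonctions zêta p-adiques*, Lecture Notes in Math. 350 (1973).
23. G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
24. J. Sinick, *Ramanujan congruences for a class of eta quotients*, arXiv:0810.1931.
25. N. A. Smoot, *A congruence family for 2-elongated plane partitions: an application of the localization method*, arXiv:2111.07131.
26. W. Wang, *A classification of simple congruences for modular and mock modular forms of weights 1/2 and 3/2*, arXiv:2612.08983.
27. D. Zagier, *Elliptic modular forms and their applications*, in *The 1-2-3 of Modular Forms*, Springer, 2008.
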